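\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The LMO Invariant, the Invariant Factors of First Homology,\\ and Homology Cobordism.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_n(M)$ be the degree $n$ part of the LMO invariant of a closed 3-manifold. Write $H_1(M)=\bigoplus\Z/d_i$ with $d_{i+1}\mid d_i$, and put $e=d_4d_5\cdots$. We show that, up to a denominator depending only on $n$, $Z_n(M)$ vanishes modulo $e^n$, is determined by the cohomology rings and the linking form modulo $d_3e^n$, and is a homology cobordism invariant modulo $d_2d_3e^n$. The theorem of Habegger and Thompson is the case of modulus zero in a family of such congruences. All moduli are optimal, for every homology group. More precisely, at all primes greater than $2n+1$ we find exactly which part of $Z_n$ is determined by homology, by each nilpotent homotopy type, and by the homology cobordism class.
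\end{abstract}

\tableofcontents

\section{Introduction}

Witten's treatment \cite{W} of Chern-Simons theory predicts that a 3-manifold has a perturbative invariant, a series indexed by trivalent graphs. Le, Murakami and Ohtsuki \cite{LMO} constructed such a series, $Z^{LMO}(M)=\sum_nZ_n(M)$, for every closed connected oriented $M$. The term $Z_n(M)$ lies in $A_n(\emptyset)$, the rational span of the trivalent graphs with $2n$ vertices modulo the AS and IHX relations.

One would like to know how much of this series is classical topology. When the first Betti number $b_1(M)$ is positive, all of it is. Habegger and Thompson \cite[Theorem 1]{HT} proved that $Z^{LMO}(M)=1$ for $b_1(M)>3$, and that $Z_n(M)=\lambda_M^n\gamma_n$ for $b_1(M)=3$. Here $\gamma_n$ is a universal element, and Lescop's invariant $\lambda_M$ is read off from the cohomology ring. Beliakova and Habegger \cite{BeHa} obtained the same formula, up to sign, for $b_1(M)=2$. For $b_1(M)=1$, Garoufalidis and Habegger \cite{GH} and Lieberum \cite{Li} expressed $Z_n(M)$ as a combination of polywheels, with coefficients given by the Alexander polynomial.

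These results say nothing about rational homology spheres. Our purpose is to extend them to congruences which hold for all $M$, and to find the best possible moduli.

We need some notation. Fix $n\ge1$ and write
\[
H_1(M)=\bigoplus_{i\ge1}\Z/d_i,\qquad d_i\ge0,\quad d_{i+1}\mid d_i,\qquad e=d_4d_5d_6\cdots .
\]
Thus $d_i=0$ exactly when $i\le b_1(M)$, and $d_i=1$ for large $i$.

Let $\pi=\Gamma_1\pi\supset\Gamma_2\pi\supset\cdots$ be the lower central series of $\pi=\pi_1(M)$. The \emph{$k$-type} of $M$ is the isomorphism class of the group $\pi/\Gamma_k\pi$ together with the image of $[M]$ in its third homology. The 2-type amounts to $H_1(M)$ with its linking form and its triple cup products with coefficients in all $\Z/m$ \cite{CGO}.

A \emph{diagram} is a vertex-oriented uni-trivalent graph whose legs are coloured by positive integers, and which has a trivalent vertex in each component. From now on `vertex' means trivalent vertex. Let $\la D\ra$ be the sum of all ways of gluing the legs of $D$ in pairs of equal colour. If $Y_{ijk}$ is the diagram with one vertex and legs coloured $i,j,k$, the element of \cite{HT} is
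\[
\gamma_n=\la Y_{123}^{2n}\ra/(2n)! .
\]
We define $\lambda_M$ by $Z_1(M)=\lambda_M\gamma_1$. This is Lescop's invariant, up to a sign depending on $b_1(M)$ \cite{BeHa}. A \emph{polywheel} is an element $\la D\ra$, where $D$ is a union of wheels of a single colour. Let $W_n\subset A_n(\emptyset)$ be the rational span of the polywheels, and let $A_n^\Z\subset A_n(\emptyset)$ be the integral span of all graphs.

\begin{theorem}\label{t1}
There is an integer $N_n>0$, depending only on $n$ and with no prime factor greater than $2n+1$, with the following property. Write $x\equiv y \pmod m$ if $N_n(x-y)\in mA_n^\Z$. Then for every $M$:

(i) $Z_n(M)\equiv0\pmod{e^n}$.

(ii) If $M'$ has the same 2-type as $M$, then $Z_n(M)\equiv Z_n(M')\pmod{d_3e^n}$.

(iii) If $M'$ has the same 3-type as $M$, in particular if it is homology cobordant to $M$, then $Z_n(M)\equiv Z_n(M')\pmod{d_2d_3e^n}$.

(iv) $Z_n(M)\equiv\lambda_M^n\gamma_n$ modulo $\dfrac{d_2d_3}{d_4d_5}\,e^n$.

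(v) $Z_n(M)$ is congruent to an element of $W_n$ modulo $\dfrac{d_1d_2d_3}{d_4d_5d_6}\,e^n$.

\noindent These moduli are optimal for every finitely generated abelian group $H$. Namely, suppose that one of the statements holds for all manifolds with first homology $H$, with its modulus $m$ replaced by $m'$. Then $m'$ divides $K_nm$, where the integer $K_n>0$ depends only on $n$. For this we take $n\ge2$ in (iv) and $n\ge4$ in (v). In (iii) it suffices to consider homology cobordant pairs.
\end{theorem}

\noindent{\bf Remark.} The denominators in (iv) and (v) are to be cancelled against $e^n$ before the $d_i$ are substituted. A congruence modulo $0$ is an equality. So (i) contains the vanishing theorem for $b_1>3$, (iv) contains the formulae for $b_1=2,3$, and (v) contains the fact that $Z_n(M)\in W_n$ for $b_1=1$. In the degrees excluded above, (iv) and (v) are equalities for every $M$.

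\medskip
Individual coefficients of $Z_n$ may satisfy stronger congruences. The next theorem finds all linear congruences of this kind. Let $H=\bigoplus\Z/d_i$, and let $D$ be a diagram with $2n$ vertices and $2a_i$ legs of colour $i$. By AS, $D$ vanishes if two legs at one vertex have the same colour. We may therefore assume $a_i\le n$, and put
\[
\la D\ra_H=\prod_i d_i^{\,n-a_i}\;\la D\ra\qquad(0^0=1).
\]
For $1\le k\le\infty$, call $D$ \emph{$k$-deep} if some component contains a cycle or has at least $2k$ legs. Every non-empty diagram is 1-deep. Let $\Lambda_n^k(H)$ be the integral span of the $\la D\ra_H$ with $D$ $k$-deep.

On the topological side, consider all manifolds with first homology $H$. Let $V_n^1(H)$ be the integral span of their invariants $Z_n(M)$. For $k\ge2$, let $V_n^k(H)$ be the integral span of the differences $Z_n(M)-Z_n(M')$, where $M$ and $M'$ have the same $k$-type. Define $V_n^\infty(H)$ in the same way from integral homology cobordism, either smooth or topological.

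\begin{theorem}\label{t2}
For every $H$ and all $1\le k\le\infty$,
\[
N_nV_n^k(H)\subset\Lambda_n^k(H),\qquad N_n\Lambda_n^k(H)\subset V_n^k(H).
\]
In particular, the two lattices are equal once $(2n+1)!$ is inverted.
\end{theorem}

At the primes $p\le2n+1$ this determines $V_n^k(H)$ only up to an index bounded independently of $H$. Section 6 makes the lattices explicit in two cases. There we also compute the leading term of $Z_n(M)$ from the mod $p$ cup product, for any mod $p$ Betti number, when $H_1(M)$ is an elementary abelian $p$-group.

Finally, the formulae for $b_1>0$ have a converse.

\begin{theorem}\label{t3}
Suppose that $Z^{LMO}(M)=Z^{LMO}(M')\ne1$ and $b_1(M')>0$. Then either both Betti numbers lie in $\{2,3\}$, or both equal $1$. In the second case $M$ and $M'$ have the same Alexander polynomial, and their torsion subgroups have the same order.
\end{theorem}

Several earlier ideas enter the proofs. The count of legs against vertices is that of \cite{HT} and \cite{BeHa}. Le \cite{Le1} bounded the denominators of $Z_n$, and we use his associator. Cochran and Melvin \cite{CM} proved divisibility results in terms of the mod $p$ Betti number for the $SO(3)$ quantum invariants. That trees record nilpotent homotopy data, while graphs with cycles are invisible to cobordism, comes from the work of Habegger and Masbaum \cite{HM} on string links, and of Garoufalidis and Levine \cite{GL}, \cite{Lev} on homology cylinders. For a closed manifold every graph has a cycle, but the distinction survives in the divisibility of its coefficient.

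Sections 2 and 3 prepare the proof of Theorem 2, which is given in section 4. Theorem 1 is proved in section 5 and Theorem 3 in section 7. The appendix contains some non-vanishing results.

\section{The Invariant $Z^{LMO}(M)$.}

Let $M=S^3(L)$, where $L$ is an oriented framed link with $l$ components. Let $B$ be its linking matrix, with $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Then $H_1(M)=\operatorname{coker}B$.

We present $L$ as the closure of a bottom tangle $\tau$. This consists of $l$ arcs in a cube, the two ends of each arc being adjacent on the bottom face. Let $Z^K$ be the Kontsevich integral and $\nu$ its value on the unknot. Multiplying $Z^K(\tau)$ by a fixed power of $\nu$ on each arc, we get an element $\check Z(\tau)$ whose closure is $Z^K(L)\nu^{\otimes l}$. Let $\chi$ be the symmetrization isomorphism from coloured graphs to graphs on arcs. Since $\check Z(\tau)$ is group-like,
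\[
\chi^{-1}\check Z(\tau)=\exp\Big(\tfrac12\sum B_{ij}s_{ij}\Big)\exp\xi(\tau).
\]
Here $s_{ij}$ is the strut coloured $i,j$, and $\xi(\tau)$ is a series of connected diagrams.

For a series $X$ of diagrams, let $[X]_B\in A_{\le n}(\emptyset)$ be the image of $\chi(\exp(\frac12\sum B_{ij}s_{ij})X)$ under closure and the map $i_n$ of \cite{LMO}. It is a polynomial in $B$, and the operation preserves the number of vertices.

We regard colours as vectors in $\Q^l$, on which diagrams depend multilinearly. For a symmetric form $q$ on $\Q^l$, let $\la X\ra_q$ be the sum of all pairings of the legs, each pair being weighted by $q$. If $\xi$ is a series of connected diagrams, then $\la\exp\xi\ra_q$ is the exponential of its connected part.

We use the following known results.

\medskip
1) By \cite[III, Proposition 1.2]{BGRT}, if $\det B\ne0$ then, in degrees $\le n$,
\begin{equation}\label{gauss}
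[X]_B=(-1)^{nl}(\det B)^n\la X\ra_{-B^{-1}} .
\end{equation}

2) Put $c_\pm=\la\exp\xi(U_\pm)\ra_{\mp1}$, where $U_\pm$ is the trivial arc with framing $\pm1$. In view of 1), the definition in \cite{LMO} says that $Z_n(M)$ is the degree $n$ part of
\begin{equation}\label{omega}
\Omega_n(M)=(-1)^{n\sigma_+}[X(\tau)]_B,\qquad X(\tau)=c_+^{-\sigma_+}c_-^{-\sigma_-}\exp\xi(\tau).
\end{equation}
The series $Z^{LMO}(M)$ is group-like. If $b_1(M)=0$, then $\Omega_n(M)=|H_1(M)|^n\hat Z(M)$ in degrees $\le n$, where $\hat Z=\sum_j|H_1|^{-j}Z_j$ \cite{LMO}.

3) There is a group-like rational associator whose part of degree $\le m$ has no prime greater than $m+1$ in its denominators \cite[section 4]{Le1}. We compute $Z^K$ with it.

4) The map $\chi^{-1}$ is given by the Campbell-Hausdorff series \cite[II, section 5]{BGRT}. One sums over the partitions of the legs on each arc into blocks. To a block of $s$ legs one attaches the multilinear term of $\log(e^{x_1}\cdots e^{x_s})$. This is a combination of rooted trees with $s-1$ vertices, with no prime greater than $s$ in its denominators.

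5) Let $G_1,\dots,G_{2n}$ be disjoint $Y$-graphs in a rational homology sphere $M$. For $I\subset\{1,\dots,2n\}$, let $M_I$ be the result of Borromean surgery on the $G_i$ with $i\in I$. By the splitting formula \cite{Ma2}, $\sum_I(-1)^{|I|}\hat Z(M_I)$ vanishes in degrees $<n$. In degree $n$ it is, up to sign, the sum of all pairings of the $6n$ leaves, weighted by their linking numbers in $M$.

6) We need some clasper calculus \cite{Ha}, \cite{GGP}. Borromean surgery preserves $H_1$. A $Y$-graph may be erased if one of its leaves is 0-framed and bounds a disc missing everything else. A connected graph clasper is a family of $Y$-graphs, one for each vertex, with a Hopf link of two leaves for each edge between vertices.
\begin{itemize}
\item[a)] If the graph contains a cycle, surgery on the clasper preserves the smooth homology cobordism class \cite{Lev}.
\item[b)] Suppose the graph is a tree, and an edge separates $r\ge2$ leaves from $s\ge2$ leaves. A vertex with two leaves can be replaced by one leaf representing their commutator. Hence the surgery is equivalent to surgery on two curves, lying in $\Gamma_r\pi$ and $\Gamma_s\pi$, with linking matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
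\end{itemize}

7) For $k\ge2$, two manifolds have the same $k$-type if and only if they are related by a sequence of $\pm1$ surgeries on knots lying in $\Gamma_k\pi_1$ \cite{CGO}. By Stallings' theorem \cite{St}, homology cobordant manifolds have the same $k$-type for all $k$.

\section{Denominators and Changes of Colour.}

We call a positive integer \emph{admissible} if it depends only on $n$ and has no prime factor greater than $2n+1$. A series has \emph{admissible denominator} if an admissible multiple of its part with at most $2n$ vertices is an integral combination of diagrams. Note that the integer must not depend on the link. The number $N_n$ will be a common multiple of finitely many admissible integers.

\begin{lemma}\label{den}
The series $\xi(\tau)$ and $X(\tau)$ have admissible denominator.
\end{lemma}

\begin{proof}
A connected diagram with at most $2n$ vertices has degree at most $2n+1$. The element $\check Z(\tau)$ is a product of cablings of finitely many elementary values, each with constant term $1$. By 3), and since $2n+2$ is not prime, these values have a common admissible denominator $N$ in degrees $\le2n+1$. A term of the product in those degrees involves at most $2n+1$ non-constant factors. So $N^{2n+1}$ is a denominator for it.

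Now $\xi(\tau)$ is the connected part of $\chi^{-1}\check Z(\tau)$, without the struts. Its part with at most $2n$ vertices involves only blocks with $s\le2n+1$ in 4). This proves the claim for $\xi(\tau)$. It follows for $\exp\xi(\tau)$, for $c_\pm$, and for all integral powers of $c_\pm$.
\end{proof}

The relations AS and IHX preserve the first Betti number of each component, and its number of legs of each colour. So we may discard a summand which is homogeneous in these respects and equal to zero, without affecting denominators.

Let $H=\operatorname{coker}B=\bigoplus\Z/d_i$, and fix a prime $p$. We write
\begin{equation}\label{diag}
B=Q\operatorname{diag}(\beta_1,\dots,\beta_l)\,Q^T
\end{equation}
as follows. If $p$ is odd, we take $Q\in GL_l(\Z_{(p)})$, with each $\beta_i$ a unit times $d_i$.

If $p=2$, then $B$ is congruent over $\Z_{(2)}$ to a sum of $1\times1$ blocks and blocks $2^s\left(\begin{smallmatrix}2x&u\\u&2y\end{smallmatrix}\right)$ with $u$ a unit. One of $x$, $y$, $x+y+u$ is a unit, so we may assume that $x$ is. We then complete the square in each such block. This gives \eqref{diag}, with $\det Q$ a unit and with $2Q$ and $2Q^{-1}$ integral over $\Z_{(2)}$. Each $2\times2$ block contributes valuations $s+1,s-1$ to the $\beta_i$, and $s,s$ to the $d_i$.

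The columns of $Q$ will be called the \emph{new colours}. Suppose $D$ has $2n$ vertices and $2a_i$ legs of the $i$-th new colour. Then
\begin{equation}\label{new}
[D]_B=\pm(\det Q)^{2n}\prod_i\beta_i^{\,n-a_i}\,\la D\ra ,
\end{equation}
and $[D]_B=0$ if some new colour occurs an odd number of times. Indeed, this is \eqref{gauss} when no $\beta_i$ vanishes, and both sides are polynomials in the $\beta_i$.

\begin{lemma}\label{lat}
Let $D$ run over the $k$-deep diagrams with $2n$ vertices and colours in $\{1,\dots,l\}$. Let $J$ be the integral span of the $[D]_B$, and $\Lambda$ that of the $\la D\ra_H$. Then $2^{9n}J\subset\Lambda$ and $2^{9n}\Lambda\subset J$.
\end{lemma}

\begin{proof}
We check this over each $\Z_{(p)}$. A change of colours does not alter the underlying graph, so it preserves depth. For odd $p$ the two modules are therefore equal, by \eqref{new}. For $p=2$, recolouring the at most $6n$ legs costs at most $2^{6n}$ in either direction. The valuations of $\prod\beta_i^{n-a_i}$ and $\prod d_i^{n-a_i}$ differ by at most $\sum a_i\le3n$.
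\end{proof}

\section{Proof of Theorem 2.}

We first bound $V_n^k(H)$ from above, and then realize the generators of $\Lambda_n^k(H)$. For $k=1$ the upper bound follows at once from \eqref{omega} and Lemmas \ref{den} and \ref{lat}.

\subsection{Manifolds with the Same $k$-type}

Let $E$ be the exterior of $\tau$ in the cube. An extra bottom arc $K$, with its ends to the right of $\tau$, represents an element of $\pi_1(E)$. The next lemma is a variant of the relation between trees and Magnus expansions in \cite{HM}.

\begin{lemma}\label{magnus}
If $K$ lies in $\Gamma_k\pi_1(E)$, then $\xi(\tau\cup K)$ contains no tree with exactly one leg coloured $K$ and fewer than $k$ other legs.
\end{lemma}

\begin{proof}
For any extra arc $K$, let $T(K)$ be the part of $\log\chi^{-1}\check Z(\tau\cup K)$ made of trees with exactly one $K$-leg, struts included. Taking that leg as the root, we view $T(K)$ as a Lie series in $x_1,\dots,x_l$.

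Consider $\tau$ with one or two extra arcs, whose ends are bracketed together. Apply $\chi^{-1}$ on $\tau$ only. Call a graph \emph{negligible} if some component contains a cycle or has at least two legs on the extra arcs. By 4), the maps $\chi$ and $\chi^{-1}$ on the extra arcs preserve the span of the negligible graphs. We work modulo this span, in which case the factors $\nu$ play no role.

The invariant is group-like and compatible with the deletion of arcs. So for one extra arc it is the invariant of $\tau$ times $\exp T(K)$. For two extra arcs it is the invariant of $\tau$ times $\exp T(K_1)\otimes\exp T(K_2)$. Products are taken along the arcs, and by STU the commutator of two rooted trees is their Lie bracket.

A change of framing or of a self-crossing of $K$ adds only graphs containing a chord from $K$ to itself. Hence $T(K)$ depends only on the class of $K$ in $\pi_1(E)$. Joining $K_1$ to $K_2$ is composition with a tangle on the extra strands alone, whose invariant is $1$ modulo negligible graphs. Therefore
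\[
\exp T(K_1K_2)=\exp T(K_1)\exp T(K_2).
\]
So $\exp T$ is a homomorphism from $\pi_1(E)$ to the group of non-commutative power series with constant term $1$. It sends $\Gamma_k\pi_1(E)$ to series equal to $1$ in degrees $<k$.
\end{proof}

Let $2\le k<\infty$. By 7), it suffices to compare $M=S^3(L)$ with the result $M'$ of surgery on one knot $K$ in $\Gamma_k\pi_1(M)$, with framing $\varepsilon=\pm1$.

The manifold $M$ is obtained from $E$ by attaching 2-handles and a 3-handle, so we may push $K$ into $E$. Sliding $K$ over the 2-handles multiplies its class by arbitrary conjugates of the attaching curves. Since $\Gamma_k\pi_1(E)$ maps onto $\Gamma_k\pi_1(M)$, we may assume that $K$ is the closure of an extra arc lying in $\Gamma_k\pi_1(E)$. The linking matrix of $L\cup K$ is then $B\oplus(\varepsilon)$.

Write $\xi(\tau\cup K)=\xi(\tau)+\xi_K$, where each term of $\xi_K$ has a $K$-leg. Let $\la\ \ra_K$ glue the $K$-legs in pairs, with weight $-\varepsilon$. We have $[X]_{B\oplus(\varepsilon)}=(-\varepsilon)^n[\la X\ra_K]_B$, by \eqref{gauss} for invertible $B$ and hence for all $B$. Thus
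\[
\Omega_n(M')-\Omega_n(M)=\pm\big[X(\tau)\,\big(c_\varepsilon^{-1}\la\exp\xi_K\ra_K-1\big)\big]_B .
\]

We claim that every diagram in $c_\varepsilon^{-1}\la\exp\xi_K\ra_K-1$ is $k$-deep. Suppose that a component has no cycle. Then it is glued from at least two trees of $\xi_K$, and the pattern of the gluing is itself a tree. This pattern has at least two ends. Each end is a tree with a single $K$-leg, which has at least $k$ other legs by Lemma \ref{magnus}. So the component has at least $2k$ legs.

By Lemmas \ref{den} and \ref{lat}, an admissible multiple of $Z_n(M')-Z_n(M)$ lies in $\Lambda_n^k(H)$. This is the upper bound for finite $k$. A tree with at most $2n$ vertices has at most $2n+2$ legs, so $\Lambda_n^k=\Lambda_n^\infty$ for $k\ge n+2$. The case $k=\infty$ now follows from 7).

\subsection{Realization of Diagrams}

Choose any $M=S^3(L)$ with $H_1(M)=H$. By adding split unknots with framing $1$ we can make $l$ as large as we wish. By Lemma \ref{lat}, it remains to show that $[D]_B\in V_n^k(H)$ for every non-zero $k$-deep diagram $D$ with $2n$ vertices and colours $\le l$.

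Take one $Y$-graph in the complement of $L$ for each vertex of $D$. For an edge between vertices, let the two corresponding leaves form a Hopf link in a small ball. For a leg coloured $i$, let the leaf be a small meridian of $L_i$. All leaves are 0-framed.

\begin{lemma}\label{alt}
$\sum_I(-1)^{|I|}Z_n(M_I)=\pm[D]_B$, whatever the value of $b_1(M)$.
\end{lemma}

\begin{proof}
Add an integer $t$ to all framings of $L$. Call the resulting manifold $M(t)$ and the linking matrix $B(t)$. The linking matrix of the surgery link of $M(t)_I$ is congruent to the sum of $B(t)$ and a unimodular matrix independent of $t$. Hence $\Omega_n(M(t)_I)=u(t)P_I(t)$. Here $u(t)$ is the normalizing factor for $B(t)$, which has constant term $\pm1$, and $P_I$ is a polynomial in $t$.

For large $t$, the matrix $B(t)$ is positive definite. The linking numbers of the meridians in $M(t)$ are the entries of $-B(t)^{-1}$. By 1), 2) and 5),
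\[
u(t)\sum_I(-1)^{|I|}P_I(t)=\pm[D]_{B(t)}
\]
in $A_{\le n}(\emptyset)$, with a fixed sign. The right side is of pure degree $n$, so we may drop $u(t)$ at the cost of a sign. What remains is an identity of polynomials, which also holds at $t=0$. Multiplying it by $u(0)$ proves the lemma.
\end{proof}

This settles $k=1$. Let $k\ge2$, let $D_1$ be a component which makes $D$ $k$-deep, and let $I_1$ be its set of vertices. If $I$ does not contain $I_1$, the $Y$-graphs of $I\cap I_1$ can be erased one after another, by 6) and the connectedness of $D_1$. So the sum in Lemma \ref{alt} is a signed sum of the differences
\[
Z_n(M_{I\cup I_1})-Z_n(M_I),\qquad I\cap I_1=\emptyset .
\]
If $D_1$ contains a cycle, the two manifolds are homology cobordant by 6a), and we are done.

Otherwise $k$ is finite and $D_1$ is a tree with at least $2k$ legs. By IHX it is an integral combination of trees whose vertices lie along a path, so we may assume it is one of these. Then some edge has at least $k$ legs on each side. By 6b), $M_{I\cup I_1}$ is obtained from $M_I$ by surgery on a link whose components lie in $\Gamma_k\pi_1$ and whose linking matrix $C$ is unimodular.

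Such a surgery preserves the $k$-type (compare \cite{CGO}). To see this, let $P$ be the group of the link exterior and $R$ the normal closure of the meridians $m_j$. The $i$-th framed longitude equals $\prod_jm_j^{C_{ij}}$ modulo $\Gamma_kP\,[P,R]$. As $C$ is unimodular, the image $R'$ of $R$ in $\pi'=\pi_1(M_{I\cup I_1})$ satisfies $R'\subset\Gamma_k\pi'\,[\pi',R']$. Iterating gives $R'\subset\Gamma_k\pi'$. So the inclusions of both ends in the trace of the surgery induce isomorphisms on $\pi_1/\Gamma_k$, and the trace identifies the two fundamental classes. This completes the proof of Theorem 2.

\section{Proof of Theorem 1.}

For a sequence $a$ of integers between $0$ and $n$, almost all zero, put
\[
s_j(a)=a_1+\dots+a_j,\qquad m(a)=\prod_id_i^{\,n-a_i}.
\]
Choose integers $\delta_j$ with $d_i=\delta_i\delta_{i+1}\cdots$. Then $m(a)=\prod_j\delta_j^{\,nj-s_j(a)}$. Consequently
\begin{equation}\label{dom}
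s_j(a)\le s_j(\kappa)\ \text{ for all } j\quad\Longrightarrow\quad m(\kappa)\mid m(a).
\end{equation}
The five moduli of the theorem are the numbers $m(\kappa)$ for the sequences below. The last column gives a diagram with $2\kappa_i$ legs of colour $i$. In it, $\mathsf H$ is the tree with two vertices, each carrying legs coloured $1$ and $2$, and $\omega_2$ is the wheel with two legs coloured $1$.
\[
\begin{array}{c|l|l}
 &\kappa&D_\kappa\\ \hline
(i)&(n,n,n)&Y_{123}^{2n}\\
(ii)&(n,n,n-1)&Y_{123}^{2n-2}\,\mathsf H\\
(iii)&(n,n-1,n-1)&Y_{123}^{2n-2}\,\omega_2\\
(iv)&(n,n-1,n-1,1,1)&Y_{123}^{2n-2}\,Y_{145}^2\\
(v)&(n-1,n-1,n-1,1,1,1)&Y_{123}^{2n-2}\,Y_{456}^2
\end{array}
\]

A diagram with $2n$ vertices has $3n-\sum a_i$ \emph{inner} edges, that is, edges between vertices. We call the colour $i$ \emph{full} if $a_i=n$. In a non-zero diagram this means that every vertex has exactly one leg of that colour.

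\subsection{Parts (i), (ii) and (iii)}

By Theorem 2 it suffices to apply \eqref{dom} to the generators of $\Lambda_n^1$, $\Lambda_n^2$ and $\Lambda_n^3$. The inequalities $a_i\le n$ and $\sum a_i\le3n$ give (i). A 2-deep diagram has an inner edge, so $\sum a_i\le3n-1$. This gives (ii).

A cycle of length one kills a diagram, by AS. So a non-zero 3-deep diagram has a vertex with two inner edges. Hence $\sum a_i\le3n-2$, and at most one colour is full. In particular $s_2(a)\le2n-1$, which gives (iii).

\subsection{Parts (iv) and (v)}

Counting is not enough for these parts. We also use that $X(\tau)$ is an exponential.

\begin{lemma}\label{col}
Let $\xi$ be a series of connected diagrams. Let $X_a$ be the part of $\exp\xi$ with $2n$ vertices and $2a_i$ legs of colour $i$, and put $F_a=\la X_a\ra$.

(a) $F_a\in\Q\gamma_n$ if two colours are full, or if $s_4(a)=3n$.

(b) $F_a\in W_n$ if some colour is full, or if $s_5(a)=3n$, or if $s_4(a)=3n-1$.
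\end{lemma}

\begin{proof}
Suppose one colour is full, and glue all other colours first. In each surviving diagram every vertex has exactly one leg, so the diagram is a union of wheels. If two colours are full, the same procedure gives a multiple of $\mathsf H^n$. This applies in particular to $Y_{123}^{2n}$. Since $\gamma_n\neq0$, we get $\la\mathsf H^n\ra\in\Q\gamma_n$. These two arguments are valid for any diagram.

For the other cases, let $q$ be the diagonal form with positive rational entries $t_i$, so that $\la X_a\ra_q=F_a\prod t_i^{a_i}$. If a sum of such terms lies in a subspace for all $t$, then so does each $F_a$ in the sum. We may compute the sum in any $q$-orthogonal basis. Let $\eta_r\in\Lambda^3\Q^r$ be the part of $\xi$ with one vertex and with three legs of colours $\le r$.

The terms with $s_4(a)=3n$ add up to $\la\eta_4^{2n}\ra_q/(2n)!$. Every element of $\Lambda^3\Q^4$ is decomposable. So there is an orthogonal basis $v_1,\dots,v_4$ in which $\eta_4$ is a multiple of $v_1\wedge v_2\wedge v_3$. The sum is therefore a multiple of $\gamma_n$.

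The terms with $s_5(a)=3n$ add up to $\la\eta_5^{2n}\ra_q/(2n)!$. An element of $\Lambda^3\Q^5$ corresponds to a skew form on $\Q^5$, which has a non-zero kernel. Hence $\eta_5$ is divisible by a non-zero vector $v$. In an orthogonal basis containing $v$, the colour $v$ is full in every term.

Finally, fix $a_5,a_6,\dots$ and add up the terms with $s_4(a)=3n-1$. After the colours $\ge5$ have been glued, there is exactly one inner edge. So the sum is $\la\eta_4^{2n-2}\zeta\ra_q$, where $\zeta$ is a combination of trees with two vertices and colours in $\Q^4$. Use the basis $v_1,\dots,v_4$. The factor $\eta_4^{2n-2}$ has $2n-2$ legs of each of the colours $v_1,v_2,v_3$. A term of $\zeta$ contributes only if it has two legs each of two different colours. One of these is among $v_1,v_2,v_3$, and it is then full.
\end{proof}

Fix a prime $p$. Apply the lemma to $X(\tau)$, written in the new colours. By \eqref{omega}, \eqref{new} and Lemma \ref{den}, $Z_n(M)$ is a sum over $a$ of rational multiples of the $F_a$. The term indexed by $a$ lies in $N^{-1}m(a)A_n^\Z\otimes\Z_{(p)}$, for an admissible $N$ independent of $p$.

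If $F_a\notin\Q\gamma_n$, part (a) gives
\[
s_1(a)\le n,\quad s_2(a)\le2n-1,\quad s_3(a)\le3n-2,\quad s_4(a)\le3n-1 .
\]
If $F_a\notin W_n$, part (b) gives
\[
s_j(a)\le j(n-1)\ \ (j\le3),\quad s_4(a)\le3n-2,\quad s_5(a)\le3n-1 .
\]
These are the hypotheses of \eqref{dom} for (iv) and (v). Let $G$ be $\Q\gamma_n$ or $W_n$ accordingly. In $A_n(\emptyset)/G$, the element $NZ_n(M)$ lies in $m(\kappa)$ times the image of $A_n^\Z$ at every prime, and hence over $\Z$. This proves (v).

For (iv), we have $Z_n(M)=c\gamma_n+x$ with $c\in\Q$ and $Nx\in m(\kappa)A_n^\Z$. Let $\theta$ denote the coefficient of $\Theta^n$, where $\Theta=2\gamma_1$ is the theta graph. It is integral on $A_n^\Z$. Both $Z^{LMO}(M)$ and $\sum\gamma_j$ are exponentials of connected series. Therefore $\theta(\gamma_n)=1/(2^nn!)$ and $\theta(Z_n(M))=\lambda_M^n\theta(\gamma_n)$. It follows that
\[
Z_n(M)-\lambda_M^n\gamma_n=x-2^nn!\,\theta(x)\gamma_n .
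\]
Since $(2n)!\gamma_n\in A_n^\Z$, this proves (iv).

\subsection{Optimality}

Put $G=0$ in cases (i)--(iii), $G=\Q\gamma_n$ in (iv) and $G=W_n$ in (v). By Lemma \ref{nz}, $\la D_\kappa\ra\notin G$. Choose a linear form $f$ which is integral on $A_n^\Z$, vanishes on $G$, and does not vanish on $\la D_\kappa\ra$. The choice does not involve $H$.

The diagram $D_\kappa$ is 2-deep in case (ii) and $\infty$-deep in case (iii). By Theorem 2, $N_nm(\kappa)\la D_\kappa\ra$ is an integral combination of the values, or differences of values, to which the statement refers. If the statement holds modulo $m'$, then $m'$ divides $N_n^2f(\la D_\kappa\ra)\,m(\kappa)$. This completes the proof of Theorem 1.

\section{Two Families of Examples.}

\subsection{Manifolds with Cyclic $H_1(M)$}

Here $d_i=1$ for $i\ge2$. In a generator of $\Lambda_n^1(H)$, glue the colours $\ge2$ first. Each vertex of a surviving diagram has at most one leg, so each component contains a cycle. Thus $\Lambda_n^\infty(H)=\Lambda_n^1(H)$. Away from the primes $\le2n+1$, no non-zero quotient of $V_n^1(H)$ yields a homology cobordism invariant.

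\subsection{Manifolds with $H_1(M)=(\Z/p)^b$}

Let $H=(\Z/p)^b$, with $b\ge3$ and $p>2n+1$ prime. Let $\mu_M\in\Lambda^3H$ be the mod $p$ triple cup product. Let $q_M\colon H\times H\to\Z/p$ be $p$ times the linking form, the latter being presented by $-B^{-1}$.

\begin{proposition}
(a) In $A_n^\Z\otimes\Z/p$,
\[
p^{-(b-3)n}Z_n(M)=\la\mu_M^{2n}\ra_{q_M}/(2n)! .
\]

(b) Suppose $b\ge3n$. Then $\Lambda_n^1(H)=p^{(b-3)n}A_n^\Z$. For $2\le k\le\infty$, $\Lambda_n^k(H)$ is spanned by the elements
\[
p^{(b-3)n+\min(g(\Gamma),\,2k-3)}\,\Gamma ,
\]
where $\Gamma$ runs over the trivalent graphs with $2n$ vertices and $g(\Gamma)$ is the girth.
\end{proposition}

\begin{proof}
(a) By \eqref{gauss} and \eqref{omega}, the left side is the degree $n$ part of $p^{3n}\la X(\tau)\ra_{-B^{-1}}$. The matrix $-pB^{-1}$ is integral and induces $q_M$. So only diagrams without inner edges survive modulo $p$. The result is $\la\eta^{2n}\ra_{q_M}/(2n)!$, where $\eta\in\Lambda^3H$ is the image of the one-vertex part of $\xi(\tau)$.

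We show that $\eta=\pm\mu_M$. Bottom tangles with the same linking matrix are related by Borromean surgeries whose leaves are meridians \cite{MN}, \cite{Ha}. Such a surgery changes each of $\eta$ and $\mu_M$ by the exterior product of the three leaves, up to a universal sign \cite{HM}, \cite{Ma1}. So for a suitable universal sign, $\eta\mp\mu_M\in\Lambda^3\operatorname{coker}B$ depends only on $B$.

Now reverse all arcs of $\tau$, exchange the two ends of each arc by a half twist, and restore the framings. This preserves $B$ and $M$ and reverses every meridian. So both $\mu_M$ and $\eta$ change sign. (The half twists and framing corrections contribute only one-vertex diagrams with a repeated colour, which vanish.) As $p$ is odd, $\eta\mp\mu_M=0$.

(b) If $D$ has $r$ inner edges, then $\la D\ra_H$ is an integral multiple of $p^{(b-3)n+r}\la D\ra$. If $D$ contains a cycle, every graph in $\la D\ra$ has girth at most $r$. A tree with at least $2k$ legs has at least $2k-3$ inner edges. This gives one inclusion.

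Conversely, let $\Gamma$ be given. Keep no edge if $k=1$. Otherwise keep a shortest cycle or, if $2k-3<g(\Gamma)$, a path of $2k-3$ edges in it. Cut all other edges, and give each its own colour $\le b$. The resulting diagram $D$ is $k$-deep, and $\la D\ra_H$ is the stated multiple of $\Gamma$.
\end{proof}

In particular, for $b\ge3n$ every weight system which is integral on $A_n^\Z$ and non-zero modulo $p$ gives a non-constant homology cobordism invariant with values in $\Z/p^2$.

\section{Proof of Theorem 3.}

Let $w$ be the $so(3)$ weight system of the appendix, and put $u_j(M)=j!\,w(Z_j(M))$. We separate the cases by the behaviour of these numbers at large primes $p$.

Suppose that $\sum f_jh^j/j!$ lies in $\Z_{(p)}[[\mathrm e^h-1]]$. Then the $f_j$ are $p$-integral, and
\begin{equation}\label{kummer}
f_{j+p-1}\equiv f_j\pmod p\qquad(j\ge1).
\end{equation}
Indeed, this holds for each $\mathrm e^{ih}$, $i=0,1,2,\dots$, by Fermat's theorem.

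Let $b_1(M)=0$. Up to rational rescalings of $h$ and of the series, $\sum w(Z_j(M))h^j$ is the Ohtsuki series of $M$ \cite{O}. That series lies in $\Z[1/(2|H_1(M)|)][[\mathrm e^h-1]]$, by \cite{R} or \cite[Corollary 0.3]{Le2}. So for almost all $p$, $u_{p-1}$ is $p$-integral and $u_p\equiv u_1$.

Let $b_1(M)\ge2$ and $Z^{LMO}(M)\ne1$. By Theorem 1, $b_1(M)\le3$ and $\lambda_M\ne0$. By \eqref{wg}, $u_j=j!\,(2j+1)!!\,\lambda_M^j$. So for almost all $p$, $u_{p-1}$ is $p$-integral and $u_p\equiv0\not\equiv u_1$.

Let $b_1(M)=1$. Let $t$ be the order of the torsion subgroup, and $\Delta$ the symmetric Alexander polynomial with $\Delta(1)=1$. Put
\[
g(x)=\frac{\mathrm e^x-2+\mathrm e^{-x}}{\Delta(\mathrm e^x)}=\sum_j g_j\frac{x^j}{j!}.
\]
Let $\alpha$ be obtained from $\frac12\log(g(x)/x^2)$ by replacing $x^{2m}$ with the wheel $\omega_{2m}$. Then $Z_j(M)$ is $t^j$ times the degree $j$ part of $\la\exp\alpha\ra$. For $t=1$ this is the formula of \cite{GH}. In general $M$ is 0-surgery on a null-homologous knot in a rational homology sphere of order $t$. By \eqref{new} only the wheels in the invariant of the knot contribute, with the factor $t^j$. They are given by $\Delta$ as in $S^3$, by \cite[Theorem 2]{Li}.

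The weight system $w$ sends $\omega_{2m}$ to $2(-|x|^2)^m$, and the Gaussian mean of $|x|^{2j}$ is $(2j+1)!!$. Hence
\begin{equation}\label{one}
u_j=\Big(-\frac t2\Big)^j\frac{g_{2j+2}}{2j+2}.
\end{equation}
For almost all $p$, \eqref{kummer} gives $g_{2p}\equiv g_2=2$. So $u_{p-1}$ is not $p$-integral.

The three behaviours exclude one another, which proves the statement about Betti numbers. When $b_1=1$, the numbers \eqref{one} determine the meromorphic function $g(\sqrt t\,x)/t$. Its set of zeros is $2\pi i\Z/\sqrt t$. This determines $t$, and then $g$ and $\Delta$.

\appendix
\section{Some Non-zero Diagrams}

Let $w$ be the weight system which puts the volume form of $\mathbb R^3$ at each vertex and the Euclidean metric on each edge. It is multiplicative. Assign independent standard Gaussian vectors $x_i\in\mathbb R^3$ to the colours. A diagram $D$ then becomes a polynomial in the $x_i$, whose mean is $w(\la D\ra)$. For example, $Y_{123}$ becomes $\det(x_1,x_2,x_3)$.

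As a formal series in $s$, the mean of $\exp(s\det(x_1,x_2,x_3))$ over $x_3$ is $\exp(s^2|x_1\times x_2|^2/2)$. The mean of this over $x_2$ is $(1-s^2|x_1|^2)^{-1}$. Therefore
\begin{equation}\label{wg}
w(\gamma_n)=(2n+1)!! .
\end{equation}

\begin{lemma}\label{nz}
In cases (i)--(iii), $\la D_\kappa\ra\ne0$. In case (iv), $\la D_\kappa\ra\notin\Q\gamma_n$ for $n\ge2$. In case (v), $\la D_\kappa\ra\notin W_n$ for $n\ge4$.
\end{lemma}

\begin{proof}
The diagrams $\mathsf H$ and $\omega_2$ become $\pm|x_1\times x_2|^2$ and $-2|x_1|^2$. So in cases (i)--(iii) the polynomial of $D_\kappa$ is non-zero and does not change sign. Its mean is therefore non-zero.

In case (iv), $\la D_\kappa\ra$ is a non-zero multiple of the coefficient $y$ of $s^{2n-2}r^2$ in $\la\exp(sY_{123}+rY_{145})\ra$. The weight of this series is the mean of $(1-s^2|x_1|^2)^{-1}(1-r^2|x_1|^2)^{-1}$. Hence $w(y)=w(\gamma_n)$. The series is an exponential whose degree one term is $(s^2+r^2)\gamma_1$. Hence $\theta(y)=n\,\theta(\gamma_n)$. For $n\ge2$ these two equations show that $y\notin\Q\gamma_n$.

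In case (v), $\la D_\kappa\ra$ is a non-zero multiple of $\gamma_{n-1}\gamma_1$. Let $\Theta_j$ be the necklace with $j$ beads. We use the following results of Sawon \cite[Table 1 and sections 4, 5]{S}. One has $W_j=A_j(\emptyset)$ for $j\le3$, and $A_3(\emptyset)$ is spanned by $\Theta^3$, $\Theta\Theta_2$ and $\Theta_3$. The elements $\Theta^4$, $\Theta^2\Theta_2$ and, with his orientations, $\Theta\Theta_3+\frac12\Theta_2^2$ lie in $W_4$, whereas $\Theta_2^2$ does not.

The connected part of $\gamma_3$ is the degree three term of $\log\sum\gamma_j$. By \eqref{wg} its weight is $105-45+9\ne0$. So $\Theta_3$ occurs in $\gamma_3$, and $\gamma_3\gamma_1\notin W_4$.

The coproduct of a polywheel is a sum of tensor products of polywheels, one for each way of dividing the wheels into two sets. The component in $A_4(\emptyset)\otimes A_{n-4}(\emptyset)$ of the coproduct of $\gamma_{n-1}\gamma_1$ is
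\[
\gamma_3\gamma_1\otimes\gamma_{n-4}+\gamma_4\otimes\gamma_{n-5}\gamma_1\qquad(\gamma_{-1}=0).
\]
As $\gamma_4\in W_4$ and $\gamma_{n-4}\neq0$, this does not lie in $W_4\otimes A_{n-4}(\emptyset)$. Thus $\gamma_{n-1}\gamma_1\notin W_n$.
\end{proof}

\begin{thebibliography}{BGRT}
\bibitem[BeHa]{BeHa} A. Beliakova and N. Habegger, \emph{The Casson-Walker-Lescop invariant as a quantum 3-manifold invariant}, J. Knot Theory Ramifications 9 (2000); q-alg/9708029.
\bibitem[BGRT]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston, \emph{The \AA rhus integral of rational homology 3-spheres} I, II, III, Selecta Math. 8 (2002) and 10 (2004).
\bibitem[CGO]{CGO} T. Cochran, A. Gerges and K. Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001).
\bibitem[CM]{CM} T. Cochran and P. Melvin, \emph{Quantum cyclotomic orders of 3-manifolds}, Topology 40 (2001).
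\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov and M. Polyak, \emph{Calculus of clovers and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001).
\bibitem[GH]{GH} S. Garoufalidis and N. Habegger, \emph{The Alexander polynomial and finite type 3-manifold invariants}, Math. Ann. 316 (2000).
\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005).
\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000).
\bibitem[HM]{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000).
\bibitem[HT]{HT} N. Habegger and G. Thompson, \emph{The universal perturbative quantum 3-manifold invariant, Rozansky-Witten invariants, and the generalized Casson invariant}, math/9911049.
\bibitem[Le1]{Le1} T. Le, \emph{On denominators of the Kontsevich integral and the universal perturbative invariant of 3-manifolds}, Invent. Math. 135 (1999); q-alg/9704017.
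\bibitem[Le2]{Le2} T. Le, \emph{Strong integrality of quantum invariants of 3-manifolds}, Trans. Amer. Math. Soc. 360 (2008); math/0512433.
\bibitem[Lev]{Lev} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 1 (2001).
\bibitem[Li]{Li} J. Lieberum, \emph{The LMO-invariant of 3-manifolds of rank one and the Alexander polynomial}, Math. Ann. 318 (2000); math/0002040.
\bibitem[LMO]{LMO} T. Le, J. Murakami and T. Ohtsuki, \emph{On a universal perturbative invariant of 3-manifolds}, Topology 37 (1998).
\bibitem[Ma1]{Ma1} G. Massuyeau, \emph{Cohomology rings, Rochlin function, linking pairing and the Goussarov-Habiro theory of three-manifolds}, Algebr. Geom. Topol. 3 (2003).
\bibitem[Ma2]{Ma2} G. Massuyeau, \emph{Splitting formulas for the LMO invariant of rational homology three-spheres}, Algebr. Geom. Topol. 14 (2014); arXiv:1309.4565.
\bibitem[MN]{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989).
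\bibitem[O]{O} T. Ohtsuki, \emph{The perturbative $SO(3)$ invariant of rational homology 3-spheres recovers from the universal perturbative invariant}, Topology 39 (2000).
\bibitem[R]{R} L. Rozansky, \emph{On $p$-adic properties of the Witten-Reshetikhin-Turaev invariant}, math/9806075.
\bibitem[S]{S} J. Sawon, \emph{A new weight system on chord diagrams via hyperk\"ahler geometry}, in Quaternionic Structures in Mathematics and Physics (Rome, 1999); math/0002218.
\bibitem[St]{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).
\bibitem[W]{W} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989).
\end{thebibliography}

\end{document}
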